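\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CE{{\mathcal E}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[The wave equation for the Grushin operator]
{An elementary proof of $L^p$ estimates for the Grushin wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=-\Delta-|x|^2\partial_t^2$ be the Grushin operator on $\R^{n+1}$,
$n\geq2$. Jotsaroop and Thangavelu proved that $\sin\sqrt G/\sqrt G$ is
bounded on $L^p$ when $|\frac1p-\frac12|<\frac1{n+2}$. We give a short proof
based on the energy method and the classical Sobolev inequality. It yields
the larger range $|\frac1p-\frac12|\leq\frac1{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

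The wave equation on $\R^d$ with zero initial position and initial velocity
$f$ is solved at time $s$ by $\frac{\sin s\sqrt{-\Delta}}{\sqrt{-\Delta}}f$.
By the work of Peral \cite{P} and Miyachi \cite{Mi}, this operator is bounded
on $L^p$, $1<p<\infty$, exactly when $|\frac1p-\frac12|\leq\frac1{d-1}$.
Estimates of this kind for the Hermite operator and other Schr\"odinger
operators are found in \cite{NT} and \cite{Z}. Among subelliptic operators,
M\"uller and Stein \cite{MuS} obtained the range
$|\frac1p-\frac12|<\frac1{d-1}$ for the sublaplacian on the Heisenberg group
of topological dimension $d$.

This note concerns the Grushin operator $G=-\Delta-|x|^2\partial_t^2$, where
$(x,t)\in\R^n\times\R$. Meyer \cite{Me} treated the case $n=1$ for data
supported in a strip $|x|\leq C$. In higher dimensions the following is the
main result of \cite{JT}.

\begin{thm}[Jotsaroop and Thangavelu]\label{JT}
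If $n\geq2$ and $|\frac1p-\frac12|<\frac1{n+2}$, then
$\frac{\sin\sqrt G}{\sqrt G}$ is bounded on $L^p(\R^{n+1})$.
\end{thm}

Their proof views functions of $G$ as operator valued Fourier multipliers in
$t$. It combines the multiplier theorem of Weis \cite{W} with kernel
estimates for Hermite expansions, maximal and weighted inequalities, Riesz
transforms and analytic interpolation. There are two other routes. One can
insert the volume estimates and Gaussian heat kernel bounds of Robinson and
Sikora \cite{RS} into the general multiplier theory of \cite{DOS} or
\cite{COSY}, and interpolate. Or one can interpolate from the sharp multiplier
theorem of Martini and Sikora \cite{MaS}, which rests on those bounds and on
pointwise estimates for Hermite functions; this gives
$|\frac1p-\frac12|<\frac1{n+1}$.

We prove the following theorem, which contains Theorem \ref{JT}.

\begin{thm}\label{main}
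Let $n\geq2$ and $|\frac1p-\frac12|\leq\frac1{n+1}$. Then for all $s>0$
$$\Big\|\frac{\sin s\sqrt G}{\sqrt G}f\Big\|_{L^p(\R^{n+1})}
\leq Cs\,\|f\|_{L^p(\R^{n+1})}.$$
\end{thm}

The proof needs no Hermite functions, heat kernel, control distance or
frequency decomposition. Apart from the spectral theorem, it quotes only the
Sobolev inequality on $\R^{n+1}$ and the Riesz--Thorin theorem.

The idea is as follows. Put $S=\frac{\sin\sqrt G}{\sqrt G}$. The energy
inequality controls $|x|\partial_tSf$, which says little about
$\partial_tSf$ near $x=0$. But $S$ is self-adjoint and commutes with
$\partial_t$, so the factor $|x|$ can be moved from the solution to the data.
If the data vanish near $x=0$, the solution therefore lies in the ordinary
Sobolev space $H^1(\R^{n+1})$, and the degeneracy of $G$ plays no further role.
This is carried out in Section 2. In Section 3 we localise and apply
H\"older's inequality.

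In \cite{JT}, Theorem \ref{JT} is the case $\alpha=\frac12$ of a result on
Bessel multipliers, valid for $\Re\alpha>(n+2)|\frac1p-\frac12|-\frac12$.
We do not need that result, but in Section 4 we show that the same scheme
recovers it in a stronger form.

\begin{thm}\label{bessel}
Let $n\geq2$, $1<p<\infty$ and
$\Re\alpha\geq(n+1)|\frac1p-\frac12|-\frac12$. Then
$\frac{J_\alpha(\sqrt G)}{\sqrt G^{\,\alpha}}$ is bounded on $L^p(\R^{n+1})$.
\end{thm}

Several ingredients are borrowed. Passing from an $L^2$--$L^p$ bound to an
$L^p$ bound by finite propagation speed and H\"older's inequality is a
standard device; see \cite{COSY}. Finite propagation speed for $G$ is known
\cite{Mel,RS}, and we include the classical energy proof in the form we need.
The use of the weight $|x|$ to lower the dimension from $n+2$ to $n+1$ is due
to Martini and Sikora \cite{MaS}, following Hebisch \cite{H}. Chen and Ouhabaz
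\cite{CO} developed it into weighted $L^p$--$L^2$ restriction estimates. These
are the closest earlier works. What we add is the observation that for $S$ the
energy inequality and the Euclidean Sobolev inequality can replace all the
spectral estimates. We have not seen the endpoint cases of Theorems
\ref{main} and \ref{bessel} stated before.

We end with two remarks. The hypothesis $n\geq2$ makes the Sobolev exponent
finite and the series in Section 3.1 convergent. The authors of \cite{JT}
expect the optimal range to have $n$ in place of $n+2$, and we do not reach
that range.

\section{An $L^2$--$L^q$ estimate for $\sin\sqrt G/\sqrt G$}

Write $\nabla_Gu=(\nabla_xu,|x|\partial_tu)$, and let $V$ be the completion of
$C_c^\infty(\R^{n+1})$ in the norm $\|u\|_2+\|\nabla_Gu\|_2$. As usual, $G$ is
the nonnegative self-adjoint operator associated with the form
$(\nabla_Gu,\nabla_Gv)$ on $V$. Thus $V$ is the domain of $\sqrt G$, and
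$\|\nabla_Gu\|_2=\|\sqrt Gu\|_2$. The operator $S$ is bounded and self-adjoint
on $L^2$, maps $L^2$ into $V$, and commutes with translations in $t$. It
satisfies the energy inequality
\begin{equation}\label{energy}
\|\nabla_xSf\|_2^2+\big\||x|\partial_tSf\big\|_2^2
=\|\sin(\sqrt G)f\|_2^2\leq\|f\|_2^2 .
\end{equation}
From now on $n\geq2$, and $q=\frac{2(n+1)}{n-1}$ is the Sobolev exponent of
$\R^{n+1}$, so that $\frac12-\frac1q=\frac1{n+1}$.

\begin{prop}\label{L2Lq}
If $r>0$ and $f\in L^2(\R^{n+1})$ vanishes for $|x|<r$, then
$$\|Sf\|_q\leq C\,r^{-1/(n+1)}\|f\|_2 .$$
\end{prop}

\begin{proof}
Let $u=Sf$ and $\varphi\in C_c^\infty(\R^{n+1})$. Since
$S\partial_t\varphi=\partial_tS\varphi$, applying \eqref{energy} to $\varphi$
gives
$$|(u,\partial_t\varphi)|=|(f,\partial_tS\varphi)|
\leq r^{-1}\|f\|_2\,\big\||x|\partial_tS\varphi\big\|_2
\leq r^{-1}\|f\|_2\|\varphi\|_2 .$$
Hence $\partial_tu\in L^2$ and $r\|\partial_tu\|_2\leq\|f\|_2$. Also
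$\|\nabla_xu\|_2\leq\|f\|_2$ by \eqref{energy}, so $u\in H^1(\R^{n+1})$.
Sobolev's inequality $\|v\|_q\leq C\|\nabla v\|_2$, applied to
$v(x,t)=u(x,rt)$, now yields
$$\|u\|_q\leq Cr^{\frac1q-\frac12}
\big(\|\nabla_xu\|_2+r\|\partial_tu\|_2\big)
\leq Cr^{-1/(n+1)}\|f\|_2 .\qedhere$$
\end{proof}

\section{The $L^p$ boundedness of $\sin\sqrt G/\sqrt G$}

For $k\in\Z^n$ and $l\in\Z$ put $R_k=(1+|k|^2)^{1/2}$ and
$$B_{k,l}=\big\{(x,t):\ (x-k,\ t/R_k-l)\in[-\tfrac12,\tfrac12)^{n+1}\big\}.$$
These boxes partition $\R^{n+1}$. Define also
$$\rho_{k,l}(x,t)=\big(1+|x-k|^2+(t/R_k-l)^2\big)^{1/2},\qquad
B_{k,l}^*=\{\rho_{k,l}\leq6n\}.$$
Note that $\rho_{k,l}<n$ on $B_{k,l}$. If $(x,t)\in B^*_{k,l}$, then
$|x-k|\leq6n$ and $|t/R_k-l|\leq6n$. So no point belongs to more than
$N=(12n+1)^{n+1}$ of the sets $B_{k,l}^*$.

\begin{prop}\label{sum}
Let $2<p<\infty$ and $\delta=\frac12-\frac1p$. Let $T$ be a bounded operator
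on $L^2(\R^{n+1})$ such that, for all $f\in L^2$, $r>0$ and $k,l$,
\begin{itemize}
\item[(i)] $\|Tf\|_p\leq Cr^{-\delta}\|f\|_2$ if $f$ vanishes for $|x|<r$;
\item[(ii)] $Tf$ vanishes outside $B^*_{k,l}$ if $f$ vanishes outside
$B_{k,l}$.
\end{itemize}
Then $T$ is bounded on $L^p(\R^{n+1})$.
\end{prop}

\begin{lem}\label{speed}
The operators $\cos s\sqrt G$, $0\leq s\leq1$, satisfy {\rm(ii)}.
\end{lem}

Let us first deduce Theorem \ref{main}. By Proposition \ref{L2Lq}, $S$
satisfies (i) with $p=q$. By Lemma \ref{speed} and the formula
$S=\int_0^1\cos(s\sqrt G)\,ds$, it satisfies (ii). So $S$ is bounded on $L^q$,
on $L^{q'}$ by duality, and on $L^p$ for $q'\leq p\leq q$ by the Riesz--Thorin
theorem. This is the case $s=1$ of the theorem. For general $s$, put
$D_sf(x,t)=f(sx,s^2t)$. Then $GD_s=s^2D_sG$, and hence
$\frac{\sin s\sqrt G}{\sqrt G}=sD_s^{-1}SD_s$, which gives the stated bound.

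It remains to prove the proposition and the lemma.

\subsection{Summation over the boxes}

\begin{proof}[Proof of Proposition \ref{sum}]
Suppose first that $f\in L^p$ vanishes outside one box $B=B_{k,l}$. Split $f$
according to the sets
$$E_j=\{(x,t)\in B:\ 2^j\leq|x|<2^{j+1}\},\qquad j\in\Z .$$
By (i) and H\"older's inequality,
$$\|Tf\|_p\leq C\sum_j2^{-j\delta}\|f\|_{L^2(E_j)}
\leq C\|f\|_p\sum_j\big(2^{-j}|E_j|\big)^\delta .$$
If $E_j$ is nonempty, then $R_k\leq C(1+2^j)$. For $j\geq0$ this gives
$|E_j|\leq|B|=R_k\leq C2^j$. Moreover, at most $\sqrt n+2$ of these $E_j$ are
nonempty, because $|x|$ varies by at most $\sqrt n$ on $B$. For $j<0$ it gives
$|E_j|\leq C2^{jn}R_k\leq C2^{jn}$. The last sum is therefore at most
$C+C\sum_{j<0}2^{j(n-1)\delta}$, which is finite since $n\geq2$. Thus
$\|Tf\|_p\leq C\|f\|_p$, with $C$ independent of $k$ and $l$.

Now let $f\in L^p$ have compact support, and let $f_{k,l}$ be its restriction
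to $B_{k,l}$. By (ii), at most $N$ of the functions $Tf_{k,l}$ are nonzero at
any point. Hence
$$\|Tf\|_p^p\leq N^{p-1}\sum_{k,l}\|Tf_{k,l}\|_p^p
\leq C\sum_{k,l}\|f_{k,l}\|_p^p=C\|f\|_p^p .$$
Such $f$ are dense in $L^p$, and the proposition follows.
\end{proof}

\subsection{Finite speed of propagation}

\begin{proof}[Proof of Lemma \ref{speed}]
Write $\rho=\rho_{k,l}$ and $\tau=t/R_k-l$. By the Cauchy--Schwarz inequality,
$|x|\leq|k|+|x-k|\leq R_k\rho$. Therefore
$$\rho^2|\nabla_G\rho|^2=|x-k|^2+\tau^2|x|^2/R_k^2
\leq|x-k|^2+\tau^2\rho^2\leq\rho^4,$$
that is, $|\nabla_G\rho|\leq\rho$. Choose a smooth nondecreasing function
$\chi$ equal to $0$ on $(-\infty,n]$ and to $1$ on $[2n,\infty)$, and put
$w=\chi(e^{-s}\rho)$. Then
\begin{equation}\label{w}
|\nabla_Gw|\leq e^{-s}\rho\,\chi'(e^{-s}\rho)=-\partial_sw .
\end{equation}

By density we may assume that $f$ is smooth and compactly supported in the
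interior of $B_{k,l}$. Then $f$ lies in the domain of every power of $G$. So
$u(s)=\frac{\sin s\sqrt G}{\sqrt G}f$ is a smooth function of $s$ with values
in the domain of $G$, and $u''=-Gu$, $u(0)=0$, $u'(0)=f$. Consider
$$\CE(s)=\int w\,\big(|u'|^2+|\nabla_Gu|^2\big)\,dx\,dt .$$
Since $1-w\in C_c^\infty(\R^{n+1})$ for each $s$, we have $wu'\in V$ and
$(u'',wu')=-(\nabla_Gu,\nabla_G(wu'))$. Consequently
$$\CE'(s)=\int\Big(\partial_sw\,\big(|u'|^2+|\nabla_Gu|^2\big)
-2\Re\big(\overline{u'}\,\nabla_Gw\cdot\nabla_Gu\big)\Big)\,dx\,dt ,$$
and the integrand is nonpositive by \eqref{w}. As $\rho<n$ on $B_{k,l}$, we
have $\CE(0)=0$, and so $\CE(s)=0$ for all $s\geq0$. If $0\leq s\leq1$, then
outside $B^*_{k,l}$ we have $e^{-s}\rho>2n$ and $w=1$. Hence
$\cos(s\sqrt G)f=u'(s)$ vanishes there.
\end{proof}

The proof of Theorem \ref{main}, and with it that of Theorem \ref{JT}, is now
complete.

\section{The $L^p$ boundedness of Bessel multipliers}

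Here we prove Theorem \ref{bessel}. Let
$m(\sigma)=J_\alpha(\sigma)/\sigma^\alpha$. We use three classical facts, for
which see \cite{Wa} and \cite[Chapter V]{St}.
\begin{itemize}
\item[(a)] $|m(\sigma)|\leq C_\alpha(1+\sigma)^{-\Re\alpha-1/2}$ for
$\sigma\geq0$.
\item[(b)] $m(\sigma)=c_\alpha\int_0^1(1-s^2)^{\alpha-1/2}\cos(s\sigma)\,ds$
if $\Re\alpha>-\frac12$.
\item[(c)] If $2<p<\infty$, $\delta=\frac12-\frac1p$ and $d\geq1$, the Riesz
potential $(-\Delta)^{-d\delta/2}$ is bounded from $L^2(\R^d)$ to $L^p(\R^d)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{bessel}]
The case $p=2$ follows from (a). Taking adjoints replaces $\alpha$ by
$\bar\alpha$, so we may assume $p>2$. Put $\delta=\frac12-\frac1p$. We apply
Proposition \ref{sum} to $T=m(\sqrt G)$. Condition (ii) follows from (b) and
Lemma \ref{speed}.

To check (i), let $f\in L^2$ vanish for $|x|<r$ and put $u=Tf$. Denote the
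Fourier transform in $t$ by $f^\lambda(x)$. For almost every $\lambda\neq0$ we
have $u^\lambda=m(\sqrt H)f^\lambda$, where $H=-\Delta+\lambda^2|x|^2$ is
positive and invertible on $L^2(\R^n)$. Write
$$u^\lambda=H^{-n\delta/2}\,\big[H^{(n+1)\delta/2}m(\sqrt H)\big]\,
H^{-\delta/2}f^\lambda .$$
By (a) and the hypothesis on $\alpha$, the operator in brackets is bounded on
$L^2(\R^n)$ uniformly in $\lambda$. The Trotter product formula gives
$|e^{-sH}g|\leq e^{s\Delta}|g|$. Integrating against $s^{n\delta/2-1}ds$ we get
$|H^{-n\delta/2}g|\leq(-\Delta)^{-n\delta/2}|g|$. So (c) with $d=n$ shows that
$$\|u^\lambda\|_p\leq C\|H^{-\delta/2}f^\lambda\|_2 ,$$
with $C$ independent of $\lambda$.

Next, $|\lambda|\,\||x|H^{-1/2}g\|_2\leq\|g\|_2$ for all $g\in L^2(\R^n)$. By
duality, as in Proposition \ref{L2Lq}, it follows that
$\|H^{-1/2}f^\lambda\|_2\leq(|\lambda|r)^{-1}\|f^\lambda\|_2$. H\"older's
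inequality for the spectral measure of $H$ then gives
$$\|H^{-\delta/2}f^\lambda\|_2
\leq\|f^\lambda\|_2^{1-\delta}\|H^{-1/2}f^\lambda\|_2^{\delta}
\leq(|\lambda|r)^{-\delta}\|f^\lambda\|_2 .$$

Finally, (c) with $d=1$ gives, for almost every $x$,
$$\|u(x,\cdot)\|_{L^p(\R)}^2
\leq C\int|\lambda|^{2\delta}|u^\lambda(x)|^2\,d\lambda .$$
Taking the $L^{p/2}$ norm in $x$ and using Minkowski's inequality, we obtain
$$\|u\|_p^2\leq C\int|\lambda|^{2\delta}\|u^\lambda\|_p^2\,d\lambda
\leq Cr^{-2\delta}\int\|f^\lambda\|_2^2\,d\lambda
=Cr^{-2\delta}\|f\|_2^2 .$$
This is (i), and the theorem follows.
\end{proof}

\end{document}
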